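\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{parag}[lemma]{}
\numberwithin{equation}{section}

\newcommand{\SR}{\mathrm{S}}
\newcommand{\preS}{\mathcal{S}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\ol}{\overline}

\title{The range of the Cuntz semigroup for rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D40, 06F05; Secondary 16S10, 16D25, 46L05}

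\begin{document}

\begin{abstract}
We determine the range of the Cuntz semigroup $\SR(R)$ on the class of all rings, unital or not. It consists of the monoids of increasing sequences for a relation that obeys two elementary rules. Every abstract $\Cu$-semigroup belongs to this range. Moreover, it is realized by an idempotent, left normal algebra over any prescribed field, and the algebra depends functorially on the semigroup. Hence the Cuntz semigroups of left normal rings are exactly the objects of $\Cu$. As an application, every countably based continuous lattice is the lattice of proper trace ideals of a unital algebra. The proofs rest on a factorization theorem for the morphisms of a universal additive category.
\end{abstract}

\maketitle

\section{Introduction}

Antoine, Ara, Bosa, Perera and Vilalta attached in \cite{CuRing} a positively ordered monoid $\SR(R)$ to every ring $R$, unital or not, and called it the Cuntz semigroup of $R$. Its elements are classes of countably generated projective right modules, and $[P]\leq[Q]$ means that the inclusion in $P$ of each finitely generated submodule factors through $Q$. The model is the Cuntz semigroup $\Cu(A)$ of a C*-algebra, which lives in the category $\Cu$ of Coward, Elliott and Ivanescu \cite{CEI}. In the sequel \cite{Ideals} they related the ideals of $\SR(R)$ to the trace ideals of $R$, and they singled out the \emph{left normal} rings as a class on which $\SR$ is a continuous functor with values in $\Cu$. These results do not say which semigroups actually occur. That is the question we answer here.

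For finitely generated projective modules the answer is classical. By theorems of Bergman \cite{Ber} and Bergman and Dicks \cite{BD}, every conical monoid with an order-unit is the monoid $\V(R)$ of a unital hereditary algebra. Over such algebras all projective modules are direct sums of finitely generated ones, so every element of their Cuntz semigroups is a supremum of compact elements. Projective modules that do not decompose in this way are much harder to control. Gerasimov and Sakhaev \cite{GS} constructed a well-known example over a semilocal ring. Herbera and P\v{r}\'ihoda determined the monoids of countably generated projective modules over noetherian semilocal rings \cite{HP1}, and obtained further examples from pullbacks \cite{HP2}. The semigroup $\SR(R)$ itself has been studied for unit-regular and semilocal rings in \cite{CuRing}, and for rings of stable rank one by Ara, Perera and Quingles \cite{APQ}.

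For C*-algebras the range is far from being all of $\Cu$, since $\Cu(A)$ obeys further axioms, such as those known as (O5) and (O6); see \cite{RW,Rob}. Our first result shows that nothing of this kind happens for rings.

\begin{thmintro}[\ref{thm:normal}]\label{thmA}
Let $K$ be a field. For every $\Cu$-semigroup $M$ there is an idempotent, left normal $K$-algebra $R_M$ such that
\[
\SR(R_M)\cong M .
\]
The assignment $M\mapsto R_M$ is a functor, and the isomorphism is natural. If $M$ is countably based, it is also realized by an idempotent, left normal $K$-algebra of countable dimension.
\end{thmintro}

Together with \cite[Theorem 7.8]{Ideals}, this says that the Cuntz semigroups of left normal rings are precisely the $\Cu$-semigroups. It also says that every diagram in $\Cu$, of any shape and size, lifts to a diagram of rings.

The same method describes the range on arbitrary rings. A \emph{comparison system} is a commutative monoid $W$ with a relation $\lhd$ such that
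\begin{enumerate}
\item[(C1)] $0\lhd x$ for every $x$;
\item[(C2)] if $x\lhd y+z$ and $y+y'\lhd t$, then $x+y'\lhd t+z$.
\end{enumerate}
Its sequences $x_1\lhd x_2\lhd\cdots$, taken up to interlacing, form a positively ordered monoid $\Ch(W)$.

\begin{thmintro}[\ref{thm:range}]\label{thmB}
A positively ordered monoid is the Cuntz semigroup of a ring if, and only if, it is isomorphic to $\Ch(W)$ for some comparison system $W$. In that case the ring can be taken to be an algebra over any prescribed field.
\end{thmintro}

As an application we obtain a realization theorem for trace ideals of projective modules. These ideals have been studied in \cite{Whi,HP3}.

\begin{thmintro}[\ref{thm:trace}]\label{thmC}
For every field $K$ and every countably based continuous lattice $L$ there is a unital $K$-algebra whose proper trace ideals form a lattice isomorphic to $L$.
\end{thmintro}

Following the strategy of \cite{Ber}, we adjoin universal witnesses for all the comparisons that ought to hold. The difficulty is to show that this creates no other comparisons and no unforeseen projective modules. Both facts come from Theorem~\ref{thm:factor}, which writes every morphism of our universal category as an epimorphism followed by a sequence of explicit steps. Its proof is self-contained. It uses Higman's linearization trick \cite{Hig} and a reduction procedure in the spirit of Cohn's weak algorithm \cite{Coh} and Stallings' foldings \cite{Sta}.

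The rings of Theorems \ref{thmA} and \ref{thmB} have no unit. In a unital ring the class of the free module has a complement in every larger class, which restricts the range, and we do not determine the range in that case. Nor do we address the realization problem for von Neumann regular rings, for which see \cite{ABCPV}.

\section{Preliminaries}

In this section we fix notation and state the results of \cite{Ideals} that we use. Rings are associative and need not be unital. Matrices are finite and rectangular, and are viewed in $M_\infty(R)$ by adding zeros. We write $x\oplus y$ for the diagonal sum.

\begin{parag}[The semigroup $\SR(R)$]
For matrices $x,y$ over $R$, write $x\precsim_1y$ if $x=syt$ for some matrices $s,t$ over $R$. Let $\preS(R)$ be the set of sequences $(x_n)$ in $M_\infty(R)$ for which there are $y_n\in M_\infty(R)$ with $x_n=y_{n+1}x_{n+1}x_n$ for all $n$. Put $(x_n)\precsim(x'_n)$ if for each $n$ there is $m$ with $x_n\precsim_1x'_m$. Then $\SR(R)$ is the associated partially ordered set, with the addition given by termwise diagonal sums. This agrees with the description by projective modules; see \cite{CuRing}.
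\end{parag}

\begin{parag}[The category $\Cu$]
In a positively ordered monoid, $x\ll y$ means that every increasing sequence whose supremum dominates $y$ has a term that dominates $x$. A \emph{$\Cu$-semigroup} is a positively ordered monoid in which:
\begin{enumerate}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] each element is the supremum of a $\ll$-increasing sequence;
\item[(O3)] $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$;
\item[(O4)] addition commutes with suprema of increasing sequences.
\end{enumerate}
Morphisms preserve addition, zero, order, $\ll$, and suprema of increasing sequences. By (O2), if $x\ll y$ then $x\ll z\ll y$ for some $z$. A $\Cu$-semigroup is \emph{countably based} if it has a countable subset from which all the sequences in (O2) can be chosen.
\end{parag}

\begin{parag}[Left normal rings and quasipure ideals]\label{par:normal}
A ring $R$ is \emph{left normal} if, given $a,b,c\in M_\infty(R)$ with $a=ba$ and $b=cb$, there are $d,e\in M_\infty(R)$ with $a=da$, $d=ed$ and $e=ce$. For such rings $\SR(R)$ is a $\Cu$-semigroup \cite[Theorem 7.8]{Ideals}.

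An ideal $I$ of $R$ is \emph{quasipure} if every matrix $x$ over $I$ can be written as $x=ry$ with $y=sy$, where $r,s,y$ are matrices over $I$; see \cite[Lemma 4.3]{Ideals}. In a unital ring these are exactly the trace ideals of projective right modules \cite[Lemma 4.5]{Ideals}. An \emph{ideal} of $\SR(R)$ is a downward hereditary submonoid closed under suprema of increasing sequences. For any ring $R$, the lattice of quasipure ideals of $R$ is isomorphic to the lattice of ideals of $\SR(R)$ \cite[Theorem 4.10]{Ideals}.
\end{parag}

\section{Comparison systems}

In this section we show that all $\Cu$-semigroups, and all Cuntz semigroups of rings, have the form $\Ch(W)$. The construction is a variant of the round ideal completion of domain theory; compare \cite[Section 3.1]{APT}.

\begin{parag}[Chains]
Let $(W,\lhd)$ be a comparison system. Taking $z=y'=0$ in (C2) shows that $\lhd$ is transitive. Taking $y=0$ shows that it is compatible with sums. Taking $x=z=0$ shows that $y+y'\lhd t$ implies $y'\lhd t$.

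A \emph{chain} is a sequence $(x_n)$ in $W$ with $x_n\lhd x_{n+1}$ for all $n$. Put $(x_n)\leq(y_n)$ if for each $n$ there is $m$ with $x_n\lhd y_m$, and call two chains \emph{equivalent} if each is below the other. Under termwise addition the equivalence classes form a positively ordered monoid, which we denote by $\Ch(W)$.
\end{parag}

\begin{lemma}\label{lem:cu}
If $M$ is a $\Cu$-semigroup, then $(M,\ll)$ is a comparison system, and $(x_n)\mapsto\sup_nx_n$ is an isomorphism $\Ch(M)\to M$.
\end{lemma}
\begin{proof}
Condition (C1) is clear. Let $x\ll y+z$ and $y+y'\ll t$. By (O2) and (O4) there is $z'\ll z$ with $x\leq y+z'$, and (O3) gives $x+y'\leq y+y'+z'\ll t+z$. The supremum map is an order-embedding by the definition of $\ll$. It is surjective by (O2) and additive by (O4).
\end{proof}

For matrices $a,b$ over a ring $R$, we write
\begin{equation}\label{eq:lhd}
a\lhd b\quad\text{if}\quad a=pbqa\ \text{ for some matrices }p,q .
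\end{equation}
It does not matter whether $p,q$ are taken over $R$ or over a ring containing $R$ as an ideal, since $a=pbqa$ implies $a=(pbqp)\,b\,(qpbq)\,a$. In particular, the relation is not affected by permuting rows or columns, or by adding zero rows or columns. Let $W_R$ be the commutative monoid of matrices over $R$, up to permutations of rows and columns, with the operation $\oplus$. Its zero is the empty matrix.

\begin{lemma}\label{lem:ring}
For every ring $R$, the pair $(W_R,\lhd)$ is a comparison system, and $\SR(R)\cong\Ch(W_R)$.
\end{lemma}
\begin{proof}
Condition (C1) is trivial. For (C2), let $x=p(y\oplus z)qx$ and $y\oplus y'=p'tq'(y\oplus y')$. Write $p=(p_1\ \,p_2)$ and $q=\binom{q_1}{q_2}$, so that $x=p_1yq_1x+p_2zq_2x$. We have
\[
p'tq'\,(yq_1\oplus1)(x\oplus y')=p'tq'(y\oplus y')(q_1x\oplus1)=yq_1x\oplus y'.
\]
Therefore
\[
x\oplus y'=\Big((p_1\oplus1)\,p'\,t\,q'(yq_1\oplus1)+\tbinom{p_2}{0}\,z\,(q_2\ \,0)\Big)(x\oplus y'),
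\]
which shows that $x\oplus y'\lhd t\oplus z$.

Every sequence in $\preS(R)$ is a chain. Now $a\lhd b$ implies $a\precsim_1b$, and $a\lhd b\precsim_1c$ implies $a\lhd c$. Hence the order on chains agrees with $\precsim$. Finally, let $(x_n)$ be a chain, say $x_n=p_nx_{n+1}q_nx_n$ with $p_n,q_n$ over $R$, and put $x'_n=x_{n+1}q_n$. Then $x'_n=p_{n+1}x'_{n+1}x'_n$, so $(x_n')\in\preS(R)$. Since $x_n\lhd x'_n\lhd x_{n+2}$, the two chains are equivalent.
\end{proof}

\section{A universal category}

In this section we construct the category in which prescribed comparisons hold universally, and prove the factorization theorem. We fix a field $K$.

\begin{parag}[The category $\A(\Gamma,\Omega)$]
Let $\Gamma$ be a set. A \emph{word} is a finite sequence $\ba=(\alpha_1,\dots,\alpha_m)$ in $\Gamma$. Let $\Omega$ be a set of pairs of nonempty words. Consider the quiver with vertices $F$ and $P_\alpha$, for $\alpha\in\Gamma$, and the following arrows:
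\begin{itemize}
\item an arrow $\iota_\alpha\colon P_\alpha\to F$ for each $\alpha\in\Gamma$;
\item arrows $v^\omega_{kj}\colon F\to P_{\beta_k}$ and $w^\omega_{jk}\colon F\to F$ for each $\omega=(\ba,\bb)\in\Omega$, where $1\leq j\leq m$, $1\leq k\leq n$, and $m,n$ are the lengths of $\ba,\bb$.
\end{itemize}
Put $P_\ba=\bigoplus_jP_{\alpha_j}$ and $\iota_\ba=\bigoplus_j\iota_{\alpha_j}\colon P_\ba\to F^m$. The arrows attached to $\omega$ form matrices $v^\omega\colon F^m\to P_\bb$ and $w^\omega\colon F^n\to F^m$.

Let $\A=\A(\Gamma,\Omega)$ be the additive $K$-linear category whose objects are the finite direct sums of vertices, and whose morphisms are the matrices of linear combinations of paths, subject to the relations
\begin{equation}\label{eq:rel}
w^\omega\,\iota_\bb\,v^\omega\,\iota_\ba=\iota_\ba\qquad\text{for all }\omega=(\ba,\bb)\in\Omega .
\end{equation}
Composition is read from right to left. When $\omega$ is understood, we abbreviate \eqref{eq:rel} to $w\iota v\iota=\iota$. A \emph{representation} is a $K$-linear functor from $\A$ to vector spaces. Equivalently, it is a vector space graded by the vertices, on which the arrows act so that \eqref{eq:rel} holds.

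Let $J$ be the ideal of $\A$ generated by the arrows. The relations lie in $J$, so $\A/J$ is equivalent to the category of finite-dimensional graded vector spaces. We denote reduction modulo $J$ by a bar. Every morphism is congruent modulo $J$ to a unique scalar matrix. Since every arrow starts or ends at $F$, every morphism in $J$ factors through a power of $F$.

Our ring is
\[
R(\Gamma,\Omega)=J(F,F),
\]
an ideal of the unital algebra $\A(F,F)=K\oplus R(\Gamma,\Omega)$.
\end{parag}

\begin{parag}[Elementary morphisms]
We say that $f\colon Q\to Q'$ is \emph{$F$-split} if every morphism $Q\to F$ factors through $f$. Split monomorphisms are $F$-split, and so are direct sums and composites of $F$-split morphisms. If $gf$ or $f\oplus g$ is $F$-split, then so is $f$.

The only arrow leaving $P_\alpha$ is $\iota_\alpha$. Hence every morphism $P_\ba\to F$ factors through $\iota_\ba$, and a morphism with source $P_\ba$ is $F$-split exactly when $\iota_\ba$ factors through it.

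The \emph{basic} morphisms are
\[
0\to Q,\qquad \iota_\alpha\colon P_\alpha\to F,\qquad v^\omega\iota_\ba\colon P_\ba\to P_\bb\quad(\omega=(\ba,\bb)\in\Omega).
\]
They lie in $J$ and are $F$-split. A \emph{step} is a morphism $\theta(\pi\oplus1_Y)\theta'$, where $\pi$ is basic, $Y$ is an object, and $\theta,\theta'$ are isomorphisms. A morphism is \emph{elementary} if it is a composite of steps. Isomorphisms are elementary, and elementary morphisms are $F$-split.
\end{parag}

\begin{theorem}\label{thm:factor}
Every morphism $f$ of $\A$ can be written as $f=\xi h$, where $\xi$ is elementary and $h$ is an epimorphism. If $f$ is $F$-split, then $h$ can be taken to be an isomorphism, so that $f$ is elementary.
\end{theorem}

Let us call a morphism \emph{good} if it satisfies the conclusion of the theorem. If $f$ is good, then so are $f\oplus1$, $f\theta$ and $\sigma f$, for any isomorphism $\theta$ and any step $\sigma$. We first prove that every morphism becomes good after adding an identity, and then we remove the identity.

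\begin{parag}[Linear systems]\label{par:systems}
For a finite-dimensional graded vector space $U$, put
\[
L(U)=U\oplus\bigoplus_a aU .
\]
Here $a$ runs over the arrows, and $aU$ is a copy of the component of $U$ at the source of $a$, placed at the target of $a$. The \emph{$w$-part} of an element of $L(U)$ is its component in the sum of the spaces $w^\omega_{jk}U$.

A homogeneous basis of $U$ determines an object $Q_U$, with one summand for each basis vector. Identifying the basis vectors with the coordinate projections, we read an element of $L(U)$ at a vertex $Z$ as a morphism $Q_U\to Z$.

A \emph{linear system} is a graded linear map $E\to L(U)$, with $E$ finite-dimensional. It defines a morphism $f\colon Q_U\to Q_E$, whose rows are the images of a homogeneous basis of $E$. A change of bases multiplies $f$ by isomorphisms. If $X$ is a representation, then $X(Q_U)$ is the space of graded linear maps $x\colon U\to X$. Such a map extends to $L(U)$ by $au\mapsto a\,x(u)$, and $X(f)x$ is the induced map $E\to X$.

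Suppose now that $E\subseteq L(U)$, and let $E_0$ consist of the elements of $E$ with zero $w$-part. Let $\omega=(\ba,\bb)\in\Omega$. An \emph{$\omega$-cycle} is a tuple $(z,u_1,u_2,u_3)$ of columns with entries in $U$, located at the summands of $P_\ba$, $F^m$, $P_\bb$, $F^n$ respectively, such that all the entries of
\[
r_1=\iota z-u_1,\qquad r_2=vu_1-u_2,\qquad r_3=\iota u_2-u_3
\]
belong to $E$, and hence to $E_0$. The $\omega$-cycles form a vector space $Z_\omega$. To a cycle we attach the column $d=wu_3-u_1$, with entries in $L(U)$. By \eqref{eq:rel}, the following equality of morphisms holds:
\begin{equation}\label{eq:d}
d=r_1-w\iota v\,r_1-w\iota\,r_2-w\,r_3 .
\end{equation}
Let $D$ be the image of the map
\begin{equation}\label{eq:D}
\bigoplus_{\omega}\bigoplus_{j=1}^{m}Z_\omega\longrightarrow L(U)
\end{equation}
that sends a cycle in the summand $(\omega,j)$ to the entry $d_j$.

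We call a linear system \emph{reduced} if $E\to L(U)$ is an inclusion and the following hold:
\begin{enumerate}
\item[(R1)] $E\cap U=0$;
\item[(R2)] $E$ contains no nonzero element of the form $\iota_\alpha u$;
\item[(R3)] every cycle with $u_3=0$ is zero;
\item[(R4)] if $r\in E$ has the same $w$-part as an element of $D$, then $r\in E_0$.
\end{enumerate}
\end{parag}

\begin{lemma}\label{lem:reduced}
The morphism $f$ of a reduced system is an epimorphism. If $f$ is $F$-split, then $U=E=0$. In particular, $f$ is good.
\end{lemma}
\begin{proof}
Let $V$ be a representation and let $\phi\colon E\to V$ be a graded linear map. We will construct a representation $X$, containing $V$ as a subrepresentation, and an injective $x\colon U\to X$ with $X(f)x=\phi$.

By (R3), a nonzero element in the domain of \eqref{eq:D} has an image with nonzero $w$-part. Thus \eqref{eq:D} is injective. By (R4), the sum $E^+=E+D$ is direct, and its elements with zero $w$-part are exactly those of $E_0$. We may therefore extend $\phi$ to $E^+$ by setting, for each cycle,
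\begin{equation}\label{eq:phid}
\phi(d)=\phi(r_1)-w\iota v\,\phi(r_1)-w\iota\,\phi(r_2)-w\,\phi(r_3).
\end{equation}
Let $X_1$ be the quotient of $V\oplus L(U)$ by the subspace $\{r-\phi(r)\mid r\in E^+\}$. By (R1), the space $X_0=V\oplus U$ embeds in $X_1$. Each arrow $a$ gives a linear map from the appropriate component of $X_0$ to $X_1$: it acts on $V$ as before, and sends $u\in U$ to the class of $au$.

We first extend the action of the arrows $\iota$ and $v$ freely. Write $X_1=X_0\oplus X_1'$ as graded spaces, and put
\[
X=X_0\oplus\bigoplus_p pX_1' .
\]
Here $p$ runs over all paths in the arrows $\iota$ and $v$, including the trivial ones, and these arrows act on the summands $pX'_1$ by concatenation. By construction:
\begin{itemize}
\item[$(*)$] if $a_1,\dots,a_l$ are distinct arrows of type $\iota$ or $v$, and $\sum_ia_iy_i\in X_1$, then every $y_i$ lies in $X_0$.
\end{itemize}

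Now fix $\omega=(\ba,\bb)$. We need a linear map $w\colon X(F)^n\to X(F)^m$ that extends the given one on $X_0(F)^n$ and satisfies $w(\iota v\iota y)=\iota y$ for all $y\in X(P_\ba)$. Such a map exists provided the given one satisfies this equation whenever $\iota v\iota y$ has its entries in $X_0$. For such $y$, three applications of $(*)$ show that $v\iota y$, $\iota y$ and $y$ have their entries in $X_0$. Write
\[
y=z+\nu_0,\quad \iota y=u_1+\nu_1,\quad v\iota y=u_2+\nu_2,\quad \iota v\iota y=u_3+\nu_3,
\]
where the $\nu_i$ have entries in $V$, and $z$ and the $u_i$ have entries in $U$. By the definition of $X_1$, the entries of $r_1,r_2,r_3$ lie in $E^+$, hence in $E_0$, and
\[
\phi(r_1)=\nu_1-\iota\nu_0,\qquad \phi(r_2)=\nu_2-v\nu_1,\qquad \phi(r_3)=\nu_3-\iota\nu_2 .
\]
So $(z,u_1,u_2,u_3)$ is a cycle. Since $w\iota v\iota\nu_0=\iota\nu_0$ in $V$, formula \eqref{eq:phid} gives $\phi(d)=\nu_1-w\nu_3$. Consequently
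\[
w(\iota v\iota y)=wu_3+w\nu_3=u_1+\phi(d)+w\nu_3=u_1+\nu_1=\iota y,
\]
as required. This makes $X$ a representation, and the inclusion $x\colon U\to X$ satisfies $X(f)x=\phi$.

To see that $f$ is an epimorphism, take $V=\A(Q_E,-)$, and let $\phi\in V(Q_E)$ be the identity of $Q_E$. If $\psi f=0$, then $\psi=V(\psi)\phi=X(\psi f)x=0$.

Finally, suppose that $f$ is $F$-split, and take $V=0$. Then $X(f)x=0$, so every morphism $Q_U\to F$ annihilates $x$. For $u\in U$ at the vertex $F$, this says that $x(u)=0$, so $u=0$. For $u\in U$ at a vertex $P_\alpha$, it says that $\iota_\alpha u$ vanishes in $X_1$. Then $\iota_\alpha u\in E_0$, and $u=0$ by (R2). Hence $U=0$ and $E=0$.
\end{proof}

\begin{lemma}\label{lem:stable}
For every morphism $f$ there is an object $T$ such that $f\oplus1_T$ is good.
\end{lemma}
\begin{proof}
Row and column operations turn $\left(\begin{smallmatrix}c+ab&0\\0&1\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}c&a\\-b&1\end{smallmatrix}\right)$. By repeating this move we find $T$ such that $f\oplus1_T$ is, up to isomorphisms on both sides, the morphism of a linear system.

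It thus suffices to show that the morphism $f$ of a linear system is good. We argue by lexicographic induction on the triple formed by $\dim U$, the rank of the $w$-part of $E\to L(U)$, and $\dim E$. By Lemma~\ref{lem:reduced} we may assume that the system is not reduced. In each case below we assume that the earlier cases do not occur, and equalities of morphisms are meant up to isomorphisms on both sides.

Suppose that $E\to L(U)$ is not injective. Then $f$ has a zero row in a suitable basis. So $f=\sigma f_1$, where $\sigma$ is a step and $f_1$ comes from a system with smaller $E$.

Suppose that (R1) fails. Then some row of $f$ is a basis vector $u$ of $U$. Using this row to clear the column of $u$, we get $f=f_1\oplus1$, where $f_1$ comes from a linear system on $U/Ku$.

Suppose that (R2) fails. Then some row of $f$ is $\iota_\alpha u$ with $u\neq0$. Hence $f=(\iota_\alpha\oplus1)f_1$, where $f_1$ is obtained by replacing this row with $u$. The argument just given for (R1) applies to $f_1$.

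Suppose that (R3) fails for a nonzero $\omega$-cycle. Since $u_3=0$, condition (R2) gives $u_2=0$. If $u_1=0$, then (R2) would give $z=0$, and if $z=0$, then (R1) would give $u_1=0$. Hence both $z$ and $u_1$ are nonzero. The $n$ entries of $r_2=vu_1$ are then linearly independent, because they involve disjoint sets of arrows. Include them in a homogeneous basis of $E$. The entries of $r_1$ lie at the vertex $F$, so they are combinations of the other basis elements. Row operations therefore replace $r_2$ by
\[
r_2+vr_1=v\iota z .
\]
Thus $f=(v^\omega\iota_\ba\oplus1)f_1$, where $f_1$ is obtained by replacing the rows $r_2$ with the rows $z$. As $z\neq0$, the argument for (R1) applies to $f_1$.

Suppose that (R4) fails. Then there are $r\in E\setminus E_0$, at the vertex $F$, and $\delta\in D$ with the same $w$-part. Choose a homogeneous basis of $E$ containing $r$ and a basis of $E_0$. By \eqref{eq:d}, the morphism $\delta$ is a combination of the rows in $E_0$, with morphisms of $\A$ as coefficients. Row operations therefore replace $r$ by $r-\delta$. This leaves $U$ unchanged and lowers the rank of the $w$-part.

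In every case, the induction hypothesis shows that $f$ is good.
\end{proof}

Let us say that $s\colon T\to Q$ is \emph{complemented} if there is $c\colon C\to Q$ in $\A$ such that $(s\ \,c)\colon T\oplus C\to Q$ is an isomorphism. In that case $C$ is a cokernel of $s$. Since the objects of $\A$ are sums of vertices, this is a priori stronger than being a split monomorphism.

\begin{lemma}\label{lem:cancel}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $s\colon T\to Q$ be complemented and let $\xi\colon Q\to Q'$ be elementary. If $\ol{\xi s}$ is injective, then $\xi s$ is complemented, and the induced morphism $\operatorname{coker}s\to\operatorname{coker}\xi s$ is elementary.
\item Every split monomorphism of $\A$ is complemented.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): By induction we may assume that $\xi$ is a step. After absorbing isomorphisms, $\xi=\pi\oplus1_Y\colon X\oplus Y\to X'\oplus Y$ with $\pi$ basic. As $\pi\in J$, the $Y$-component of $\bar s$ is injective. After a scalar change of coordinates in $Y$, we may assume that $Y=T\oplus Y'$ and that this component is the inclusion of $T$.

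The inclusion $c_0\colon X\oplus Y'\to Q$ is then a complement of $s$ modulo $J$. Let $c$ be a complement of $s$. There are scalar matrices $\delta,\gamma$, with $\gamma$ invertible, such that $c_0\equiv s\delta+c\gamma$ modulo $J$. So $s\delta+c\gamma$ is a complement of $s$ that is congruent to $c_0$. Together with $s$ it defines an automorphism $\Theta$ of $Q=X\oplus T\oplus Y'$, whose restriction to $T$ is $s$.

By construction, $\Theta-1$ is the sum of a morphism in $J$ and a morphism that factors through the projection onto $T$. The first factors through a power of $F$, and hence through the $F$-split morphism $\xi$. The second factors through $\xi$ because $T$ is a summand of $Y$. Thus $\Theta=1+\nu\xi$ for some $\nu\colon Q'\to Q$. Since $1+\nu\xi$ is invertible, so is $\Theta'=1+\xi\nu$, and $\xi\Theta=\Theta'\xi$.

In the coordinates given by $\Theta$ and $\Theta'$, both $s$ and $\xi s$ are the inclusions of $T$, and $\xi$ is still $\pi\oplus1_T\oplus1_{Y'}$. So $\xi s$ is complemented, and the morphism induced on cokernels is $\pi\oplus1_{Y'}$.

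(ii): Let $s$ be a split monomorphism. It is $F$-split, so by Lemma~\ref{lem:stable} some $s\oplus1$ is elementary. This morphism is injective modulo $J$. Applying (i), with an identity in the role of the complemented morphism, we see that $s\oplus1$ has a complement $\binom{c_1}{c_2}$. The matrix $\left(\begin{smallmatrix}s&c_1&0\\0&c_2&1\end{smallmatrix}\right)$ is then invertible, and hence so is $(s\ \,c_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
By Lemma~\ref{lem:stable} we can write $f\oplus1_T=\xi h$, where $\xi$ is elementary, $h$ is an epimorphism, and $h$ is an isomorphism if $f$ is $F$-split. Let $s$ be the restriction of $h$ to $T$. Then $\xi s$ is the inclusion of $T$, so $s$ is a split monomorphism. By Lemma~\ref{lem:cancel}(ii), it is complemented.

Passing to the quotients by these copies of $T$, we obtain $f=\xi'h'$. The morphism $\xi'$ is elementary by Lemma~\ref{lem:cancel}(i). The morphism $h'$ is an epimorphism because $h$ is, and it is an isomorphism if $h$ is.
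\end{proof}

\section{The range of the Cuntz semigroup}

In this section we compute the Cuntz semigroups of the rings $R(\Gamma,\Omega)$ and of certain direct limits of them, and we prove Theorem~\ref{thmB}. The first lemma rules out unforeseen projective modules, and the second rules out unforeseen comparisons.

\begin{lemma}\label{lem:fixed}
Let $a,b$ be matrices over $R(\Gamma,\Omega)$ with $ba=a$. Then there are a word $\ba$ and morphisms $\xi,h,p$ of $\A$, with $\xi$ defined on $P_\ba$, such that
\[
a=\xi h,\qquad b\xi=\xi,\qquad p\xi=\iota_\ba .
\]
\end{lemma}
\begin{proof}
Write $a=\xi h$ as in Theorem~\ref{thm:factor}. Since $h$ is an epimorphism, $b\xi=\xi$, and so $\xi\in J$. As $\xi$ is $F$-split, every morphism from its source to $F$ lies in $J$. Hence the source has no summand $F$, that is, it has the form $P_\ba$. Using again that $\xi$ is $F$-split, we obtain $p$.
\end{proof}

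Given a comparison system $W$ and a map $|\cdot|\colon\Gamma\to W$, we put $|\ba|=\sum_j|\alpha_j|$.

\begin{lemma}\label{lem:sound}
Suppose that $|\ba|\lhd|\bb|$ for all $(\ba,\bb)\in\Omega$. If $\ba,\bb$ are arbitrary words and $\iota_\ba=p\,\iota_\bb\,q\,\iota_\ba$ for some morphisms $p,q$ of $\A$, then $|\ba|\lhd|\bb|$.
\end{lemma}
\begin{proof}
The morphism $f=q\iota_\ba\colon P_\ba\to P_\bb$ is $F$-split and lies in $J$. By Theorem~\ref{thm:factor}, it is a composite of steps
\[
P_\ba=Q_0\to Q_1\to\cdots\to Q_l=P_\bb .
\]
No basic morphism has a summand $F$ in its source, so a step cannot lower the multiplicity of $F$. Therefore no $Q_i$ has a summand $F$.

For a finite-dimensional graded space $H$ whose component at $F$ is zero, put $|H|=\sum_\alpha\dim(H_{P_\alpha})\,|\alpha|$. Each basic morphism $X\to X'$ used above is of the first or the third kind, so it satisfies $|\ol X|\lhd|\ol{X'}|$.

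Let $f_i\colon\ol Q_0\to\ol Q_i$ be the partial composite modulo $J$. We claim that
\[
|\ker f_i|\lhd|\operatorname{coker}f_i|\qquad\text{for all }i .
\]
For $i=0$ this is (C1). Assume it for some $i<l$. Up to isomorphisms, $\ol Q_i\to\ol Q_{i+1}$ is the map $\ol X\oplus\ol Y\to\ol{X'}\oplus\ol Y$ that vanishes on $\ol X$ and is the identity on $\ol Y$. Let $N=\ol X\cap\operatorname{im}f_i$, and let $H$ be the quotient of $\ol Y$ by the projection of $\operatorname{im}f_i$. Then
\begin{align*}
|\operatorname{coker}f_i|&=|\ol X/N|+|H|,\\
|\ker f_{i+1}|&=|\ker f_i|+|N|,\\
|\operatorname{coker}f_{i+1}|&=|\ol{X'}|+|H| .
\end{align*}
We have $|\ker f_i|\lhd|\ol X/N|+|H|$ and $|\ol X/N|+|N|\lhd|\ol{X'}|$. Now (C2) gives the claim for $i+1$.

Since $f\in J$, we have $f_l=0$. The claim for $i=l$ thus reads $|\ba|\lhd|\bb|$.
\end{proof}

\begin{proposition}\label{prp:compute}
Let $W$ be a comparison system, and let $|\cdot|\colon\Gamma\to W$ be a map. For $N\geq1$, let $\Omega_N$ be a set of pairs of nonempty words. Let
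\[
\A(\Gamma,\Omega_N)\to\A(\Gamma,\Omega_{N+1})
\]
be $K$-linear functors that fix the vertices and the arrows $\iota_\alpha$, and map $J$ into $J$. Put $R=\varinjlim R(\Gamma,\Omega_N)$. Assume that:
\begin{enumerate}[\rm(i)]
\item for words $\ba,\bb$ with $\ba$ nonempty, $|\ba|\lhd|\bb|$ if and only if $(\ba,\bb)\in\Omega_N$ for some $N$;
\item every chain in $W$ is equivalent to a chain of the form $(|\ba_n|)$.
\end{enumerate}
Then $\SR(R)\cong\Ch(W)$.
\end{proposition}
\begin{proof}
We work in the direct limit of the categories. Any finite set of equations there holds at some finite stage. Use \eqref{eq:lhd} to define $\lhd$ on all morphisms in $J$ whose target is a power of $F$, allowing $p,q$ to be arbitrary morphisms. This relation is transitive and compatible with $\oplus$, and on matrices over $R$ it agrees with the earlier one. So we may speak of chains of such morphisms, and of their order and equivalence. By (i), \eqref{eq:rel} and Lemma~\ref{lem:sound},
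\begin{equation}\label{eq:iff}
\iota_\ba\lhd\iota_\bb\quad\text{if and only if}\quad|\ba|\lhd|\bb| .
\end{equation}
(Both sides hold when $\ba$ is empty.)

Let $(x_n)$ be a chain of matrices over $R$. Write $x_n=b_nx_n$, where $b_n=p_nx_{n+1}q_n$. Lemma~\ref{lem:fixed} gives words $\ba_n$ and morphisms with $x_n=\xi_nh_n$, $b_n\xi_n=\xi_n$ and $p'_n\xi_n=\iota_{\ba_n}$. The target of $\xi_n$ is a power of $F$, so $\xi_n=\xi'_n\iota_{\ba_n}$ for some $\xi'_n$. Hence
\[
x_n=\xi'_n\,\iota_{\ba_n}h_n\qquad\text{and}\qquad\iota_{\ba_n}=p'_nb_n\xi'_n\,\iota_{\ba_n}.
\]
It follows that $x_{n-1}\lhd\iota_{\ba_n}\lhd x_{n+1}$. So $(\iota_{\ba_{2n}})$ is a chain equivalent to $(x_n)$.

Conversely, let $(\iota_{\ba_n})$ be a chain, say $\iota_{\ba_n}=p_n\iota_{\ba_{n+1}}q_n\iota_{\ba_n}$. Then $x_n=\iota_{\ba_{n+1}}q_n$ is a matrix over $R$, and $\iota_{\ba_n}\lhd x_n\lhd\iota_{\ba_{n+2}}$. So $(x_{2n})$ is a chain equivalent to $(\iota_{\ba_n})$.

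By Lemma~\ref{lem:ring}, $\SR(R)$ is therefore isomorphic to the ordered monoid of classes of chains $(\iota_{\ba_n})$. By \eqref{eq:iff} and (ii), the assignment $(\iota_{\ba_n})\mapsto(|\ba_n|)$ is an isomorphism from this monoid onto $\Ch(W)$.
\end{proof}

\begin{theorem}\label{thm:range}
For every ring $R$ there is a comparison system $W$ with $\SR(R)\cong\Ch(W)$. Conversely, for every comparison system $W$ and every field $K$ there is a $K$-algebra $R$ with $\SR(R)\cong\Ch(W)$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:ring}. For the second, let $\Gamma$ be the set of those $x\in W$ for which $x\lhd0$ fails, and put $|x|=x$. Let $\Omega$ be the set of all pairs of nonempty words with $|\ba|\lhd|\bb|$. We apply Proposition~\ref{prp:compute} with $\Omega_N=\Omega$ and the identity functors.

If $\ba$ is nonempty and $|\ba|\lhd|\bb|$, then $\bb$ is nonempty, since otherwise $\alpha_1\lhd0$. This gives (i). If one term of a chain lies in $\Gamma$, then all later terms do, by transitivity. If no term lies in $\Gamma$, then the chain is equivalent to the zero chain. This gives (ii).
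\end{proof}

The range on all rings is strictly larger than $\Cu$, as the following example illustrates.

\begin{example}
Let $W$ be the monoid of finite sets of finite binary strings, under union. Put $x\lhd y$ if each string in $x$ is a proper initial segment of a string in $y$. This is a comparison system. Sending a chain to the tree of initial segments of its strings identifies $\Ch(W)$ with the closed subsets of the Cantor set, under union and inclusion. For any point $p$, the Cantor set is the supremum of an increasing sequence of finite sets that avoid $p$. Hence $A\ll B$ holds only when $A$ is empty, and (O2) fails.
\end{example}

\section{Left normal rings and functoriality}

In this section we prove Theorems \ref{thmA} and \ref{thmC}. To make the ring left normal we subdivide all the relations, and then repeat this indefinitely. To do so canonically we use paths, as in \cite{APT2}. Throughout, $M$ is a $\Cu$-semigroup.

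\begin{parag}[Paths]
A \emph{path} in $M$ is a map $\alpha\colon\mathbb Q\cap(-\infty,0]\to M$ such that $\alpha(s)\ll\alpha(t)$ for $s<t$, and $\alpha(t)=\sup_{s<t}\alpha(s)$ for all $t$. We put $|\alpha|=\alpha(0)$.

Every $x\in M$ is $|\alpha|$ for some path. Indeed, write $x=\sup_{n\geq2}x_n$ with $x_n\ll x_{n+1}$. Put $g(t)=0$ for $t\leq-1$, and $g(-1/n)=x_n$ for $n\geq2$. Extend $g$ to a $\ll$-increasing map on the negative rationals, one point at a time, by interpolating $\ll$. Then $\alpha(t)=\sup_{s<t}g(s)$ is a path with $|\alpha|=x$.

For $N\geq1$, define the path $\alpha[N]$ by $\alpha[N](t)=\alpha(t-2^{-N})$. We apply this shift to words entrywise. By (O3) and (O4),
\begin{equation}\label{eq:shift}
|\bb[N]|\ll|\bb|\qquad\text{and}\qquad|\bb|=\sup_N|\bb[N]| .
\end{equation}
\end{parag}

\begin{parag}[The algebra $R_M$]\label{par:RM}
Let $\Gamma$ be the set of nonzero paths. Let $\Omega_N$ be the set of pairs of nonempty words in $\Gamma$ with $|\ba|\leq|\bb[N]|$, and write $\A_N=\A(\Gamma,\Omega_N)$.

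It is convenient to allow the zero path in words, and to take the corresponding object $P_\alpha$ to be $0$. Let $\ba,\bb$ be such words, of lengths $m,n$, with $|\ba|\leq|\bb[N]|$. We define
\[
v_N(\ba,\bb)\colon F^m\to P_\bb\qquad\text{and}\qquad w_N(\ba,\bb)\colon F^n\to F^m
\]
as follows. If $|\ba|=0$, both are zero. Otherwise, deleting the zero paths leaves an element $\omega\in\Omega_N$, and we insert zero rows and columns in $v^\omega$ and $w^\omega$ at the deleted positions. In all cases
\begin{equation}\label{eq:relN}
w_N(\ba,\bb)\,\iota_\bb\,v_N(\ba,\bb)\,\iota_\ba=\iota_\ba .
\end{equation}

Fix $N$, and abbreviate $\beta^-=\beta[N+1]$. In $\A_{N+1}$ consider the morphisms
\[
\tau_\bb=\bigoplus_kv_{N+1}(\beta_k^-,\beta_k)\qquad\text{and}\qquad\sigma_\bb=\bigoplus_kw_{N+1}(\beta^-_k,\beta_k).
\]
They satisfy
\begin{equation}\label{eq:sub}
\sigma_\bb\,\iota_\bb\,\tau_\bb\,\iota_{\bb^-}=\iota_{\bb^-}.
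\end{equation}
Since $\bb^-[N+1]=\bb[N]$, we can define a functor $\Psi_N\colon\A_N\to\A_{N+1}$, fixing the vertices and the $\iota_\alpha$, by
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_N\big(v_N(\ba,\bb)\big)&=\tau_\bb\,\iota_{\bb^-}\,v_{N+1}(\ba,\bb^-),\\
\Psi_N\big(w_N(\ba,\bb)\big)&=w_{N+1}(\ba,\bb^-)\,\sigma_\bb
\end{split}
\end{equation}
for $(\ba,\bb)\in\Omega_N$. The defining relations are preserved, by \eqref{eq:sub} and \eqref{eq:relN}. Formulas \eqref{eq:Psi} remain valid for words containing zero paths, since both sides vanish in the corresponding rows and columns. We put
\[
R_M=\varinjlim R(\Gamma,\Omega_N).
\]
\end{parag}

\begin{theorem}\label{thm:normal}
The $K$-algebra $R_M$ is idempotent and left normal, and $\SR(R_M)\cong M$. The assignment $M\mapsto R_M$ is a functor on $\Cu$, and the isomorphism is natural. If $M$ is countably based, then $M\cong\SR(R)$ for an idempotent, left normal $K$-algebra $R$ of countable dimension.
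\end{theorem}
\begin{proof}
We apply Proposition~\ref{prp:compute} to the comparison system $(M,\ll)$. Condition (i) follows from \eqref{eq:shift}. Condition (ii) holds because every element of $M$ is the value of a path. Together with Lemma~\ref{lem:cu}, this gives $\SR(R_M)\cong M$. Explicitly, a chain of matrices that is equivalent to $(\iota_{\ba_n})$ corresponds to $\sup_n|\ba_n|$.

The algebra $R(\Gamma,\Omega_N)$ is generated by the entries of the matrices $\iota_\bb v^\omega$ and $w^\omega$. By \eqref{eq:Psi}, the functor $\Psi_N$ sends each of these matrices to a product of two matrices over $R(\Gamma,\Omega_{N+1})$. Hence $R_M^2=R_M$.

To prove left normality, let $a,b,c$ be $k\times k$ matrices over $R_M$ with $a=ba$ and $b=cb$. These matrices and equations come from some $\A_N$. Applying Lemma~\ref{lem:fixed} to $cb=b$, we obtain a word $\bb$ and morphisms $\xi,h,p$ of $\A_N$ with
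\[
b=\xi h,\qquad c\xi=\xi,\qquad p\xi=\iota_\bb .
\]
Here $h\colon F^k\to P_\bb$. The last arrow of any path of the quiver from $F$ to $P_\beta$ is of type $v$. So \eqref{eq:Psi} shows that, in $\A_{N+1}$, we have $h=\tau_\bb\iota_{\bb^-}h'$ for some $h'$. Put $e=\xi\tau_\bb\sigma_\bb p$, which is a matrix over $R(\Gamma,\Omega_{N+1})$. Then $ce=e$, and by \eqref{eq:sub},
\[
eb=\xi\tau_\bb\,\sigma_\bb\iota_\bb\tau_\bb\iota_{\bb^-}\,h'=\xi\tau_\bb\iota_{\bb^-}h'=b .
\]
With $d=b$ we get $a=da$, $d=ed$ and $e=ce$, as desired.

Let $\varphi\colon M\to M'$ be a $\Cu$-morphism. Composition with $\varphi$ takes paths to paths, commutes with the shifts, and preserves the inequalities $|\ba|\leq|\bb[N]|$. By \eqref{eq:relN}, there is a functor from $\A_N$ to the corresponding category for $M'$ that fixes $F$ and is given by
\begin{gather*}
P_\alpha\mapsto P_{\varphi\alpha},\qquad\iota_\alpha\mapsto\iota_{\varphi\alpha},\\
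v_N(\ba,\bb)\mapsto v_N(\varphi\ba,\varphi\bb),\qquad w_N(\ba,\bb)\mapsto w_N(\varphi\ba,\varphi\bb).
\end{gather*}
These formulas also remain valid for words containing zero paths. Hence the functors commute with the $\Psi_N$ and respect composition of $\Cu$-morphisms. They induce a homomorphism $R_M\to R_{M'}$. This homomorphism sends a chain equivalent to $(\iota_{\ba_n})$ to a chain equivalent to $(\iota_{\varphi\ba_n})$. Naturality follows, since $\sup_n|\varphi\ba_n|=\varphi(\sup_n|\ba_n|)$.

Finally, let $M$ be countably based. Choose one path for each element of a countable basis, and close this set under the shifts. Running the construction with the nonzero paths in this countable set in place of $\Gamma$ gives an algebra of countable dimension. Conditions (i) and (ii) of Proposition~\ref{prp:compute} still hold, and the proofs of idempotency and left normality are unchanged.
\end{proof}

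\begin{example}
Let $M=\{0,2,3,4,\dots,\infty\}$, with the usual addition and the order inherited from $\mathbb N\cup\{\infty\}$. This is a $\Cu$-semigroup. Axiom (O5) requires, whenever $x'\ll x\leq y$, an element $c$ with $x'+c\leq y\leq x+c$. It fails here for $x'=x=2$ and $y=3$. So $M$ is not the Cuntz semigroup of any C*-algebra, by \cite{RW}. By Theorem~\ref{thm:normal}, it is the Cuntz semigroup of a left normal algebra of countable dimension.
\end{example}

We close with the application to trace ideals. For continuous lattices we refer to \cite{GHK}.

\begin{theorem}\label{thm:trace}
Let $L$ be a countably based continuous lattice. Then there is a unital $K$-algebra $A$ such that the trace ideals of projective right $A$-modules, other than $A$ itself, form a lattice isomorphic to $L$.
\end{theorem}
\begin{proof}
With the join as addition, $L$ is a $\Cu$-semigroup. Each ideal of this semigroup contains the supremum of the countably many basis elements that belong to it, and is therefore the set of elements below that supremum. So its lattice of ideals is $L$. Put $R=R_L$. By Theorem~\ref{thm:normal} and Paragraph~\ref{par:normal}, the lattice of quasipure ideals of $R$ is isomorphic to $L$.

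Let $A=K\oplus R$. A quasipure ideal $I$ of $R$ satisfies $I=RI$, so it is a $K$-subspace and hence an ideal of $A$. Thus the quasipure ideals of $R$ are exactly the trace ideals of $A$ that are contained in $R$.

It remains to show that a trace ideal $I$ of $A$ that is not contained in $R$ equals $A$. Since $I$ is quasipure, there are matrices $y=sy$ over $I$ such that $y$ is not a matrix over $R$. This equation comes from some $\A_N$. There we write $y=\xi h$ as in Theorem~\ref{thm:factor}, so that $s\xi=\xi$. As $y\notin J$, the source of $\xi$ has a summand $F$. Let $i$ be its inclusion. Since $\xi$ is $F$-split, there is $p$ with $p\xi i=1_F$. Both $p$ and $\xi i$ give matrices over $A$, and therefore $1=p\,s\,(\xi i)\in I$.
\end{proof}

\end{document}
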